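\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ML}{\operatorname{ML}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Critical composition schemes]{Critical composition schemes:\\
Mittag-Leffler limit laws by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of components of a random tree, walk, or partition is often encoded
by a generating function $F(z,u)=G(uH(z))M(z)$. Banderier, Kuba, and Wallner
proved that, for pure critical schemes, this number has a three-parameter
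Mittag-Leffler limit law, with convergence of all moments and a local limit
theorem.

We give a short proof of their theorem. Cauchy's formula on a wedge gives the
limit of $[z^n]H(z)^kM(z)$ together with a bound valid for all $n$ and $k$.
Dominated convergence then yields the normalizing constant, the limit law, and
the moments in one step. The only property of $G$ that is used is the growth of
its coefficients. The same argument covers the cycle scheme and gives a local
limit theorem for multivariate schemes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A lattice path can be cut at its visits to zero, a tree can be split at its
root, and a partition can be read block by block. In each case an outer
structure holds together a number of components, and there may be a leftover
piece, such as the part of the path after its last zero. If $G(z)=\sum g_kz^k$,
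$H(z)=\sum h_nz^n$, and $M(z)$ count these three ingredients, then the whole
objects are counted by the \emph{extended composition scheme}
\begin{equation}\label{eq:scheme}
F(z,u)=G\big(uH(z)\big)M(z),
\end{equation}
where $u$ marks the components. Many instances can be found in \cite{BKW,FS}.
The number $X_n$ of components in a random object of size $n$, also called its
\emph{core size}, has the law
\begin{equation}\label{eq:law}
\P\{X_n=k\}=\frac{g_k\,a_{n,k}}{f_n},\qquad\text{where}\quad
a_{n,k}=[z^n]H(z)^kM(z),\quad f_n=\sum_{k\ge0}g_k\,a_{n,k}.
\end{equation}
We are concerned with the \emph{critical} case, in which $H$ reaches the
singularity of $G$ exactly at its own singularity, and in which the singular
exponent of $H$ lies between $0$ and $1$.

Drmota and Soria \cite{DS} obtained Rayleigh laws for square-root singularities.
Banderier, Flajolet, Schaeffer, and Soria \cite{BFSS} related the coefficients
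of $H^k$ to stable densities by means of Hankel contours; see also
\cite[Section~IX.11]{FS}. The general result for the scheme \eqref{eq:scheme} is
due to Banderier, Kuba, and Wallner \cite[Theorem~4.1]{BKW}. Their proof has
three parts. The method of moments gives the limit law, a Hankel contour gives
the local limit, and a Mellin inversion shows that the two answers agree.

Stufler \cite{S24,S26} developed a probabilistic approach, which needs regular
variation but no analytic continuation. For $M=1$, he deduces the local limit
theorem and the convergence of moments in a few lines \cite[Section~3.2]{S26}
from two substantial results: Gnedenko's local limit theorem, which evaluates
$a_{n,k}$, and Doney's renewal theorem \cite[Theorem~3]{Doney}, which evaluates
$f_n$.

Our objective is a proof of the full theorem of \cite{BKW}, including a singular
factor $M$, that needs neither the method of moments nor these probabilistic
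results.

\section{Main results}

\subsection{The estimate behind the proof}

Suppose that the scheme is normalized so that $g_k\sim k^{\theta-1}$ and, near
$z=1$, one has $1-H(z)\sim\kappa^{-1}(1-z)^\alpha$ and $M(z)\sim(1-z)^{-\gamma}$.
Put $y=(k+1)/(\kappa n^\alpha)$. Lemma~\ref{lem:key} states that
\[
n^{1-\gamma}a_{n,k}\to\varphi_\gamma(x)\quad\text{if } y\to x,
\qquad\text{and}\qquad
n^{1-\gamma}a_{n,k}\le C\min\big(y^p,e^{-\delta y}\big)\quad\text{for all } n,k.
\]
Here $\varphi_\gamma$ is an explicit entire function and $\theta+p>0$. Both
statements are read off from the same integral. They make $f_n$ a dominated
Riemann sum for $\int_0^\infty x^{\theta-1}\varphi_\gamma(x)\,dx$, and the sum
remains dominated when a power of $y$ is inserted. This proves
Theorem~\ref{thm:main}. In particular, we never continue, expand, or
differentiate the composition $G(H(z))$. Table~\ref{tab:compare} compares the
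three proofs.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{@{}llll@{}}
\toprule
\emph{Task} & \emph{In \cite{BKW}} & \emph{In \cite{S26}, for $M=1$} & \emph{Here}\\
\midrule
Limit of $a_{n,k}$ & Hankel contour & Gnedenko's theorem & Hankel contour\\
Growth of $f_n$ & expansion of $G(H)M$, three cases & Doney's theorem & dominated convergence\\
Moments & singular differentiation & Doney's theorem & same step\\
Limit law & Carleman, Fr\'echet--Shohat & from the local limit & same step\\
Density & Mellin inversion, residues & stable density & Fubini's theorem\\
\bottomrule
\end{tabular}
\medskip
\caption{The tools used for each part of the theorem.}\label{tab:compare}
\end{table}

The ingredients have precedents. The limit of $a_{n,k}$ is computed as in
\cite{BFSS,FS,BKW}. The substitution $z=e^{-t/n}$, with a contour cut off at
$|\Im t|=\pi n$, is borrowed from the error analysis of convolution quadrature
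\cite{LST,JLZ}. For $M=1$, the bound for small $y$ is a local large deviation
estimate of the kind proved in \cite{Doney}. Summing a local limit under a
uniform bound is familiar in renewal theory, and Bosio, Kuba, and Stufler
\cite{BKS} use it for components with slowly varying tails. Our contribution is
the observation that the integral which gives the limit also gives a bound for
every $k$, so that the other parts of the proof can be dropped.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} fixes the hypotheses and describes the limit objects.
Section~\ref{sec:main} states and proves the theorem. Section~\ref{sec:examples}
works out two examples, and Section~\ref{sec:ext} applies the argument to related
schemes.

\section{Singular expansions, Hankel integrals, and Mittag-Leffler distributions}
\label{sec:prelim}

\subsection{Singular expansions and pure schemes}

All complex powers and logarithms are principal. A \emph{$\Delta$-domain} at
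$\rho>0$ is a set
\[
\Delta=\{z:\ |z|<R,\ z\ne\rho,\ |\arg(z-\rho)|>\omega\},\qquad R>\rho,\quad 0<\omega<\pi/2 .
\]
A power series $A$ with radius of convergence $\rho_A\in(0,\infty)$ has
\emph{singular exponent} $\lambda_A\in\mathbb{R}\setminus\{0,1,2,\dots\}$ if it
is analytic in a $\Delta$-domain at $\rho_A$ and, as $z\to\rho_A$ in that domain,
\[
A(z)=P_A(1-z/\rho_A)+c_A(1-z/\rho_A)^{\lambda_A}(1+o(1)),
\]
with $P_A$ a polynomial and $c_A\ne0$. The transfer theorem of Flajolet and
Odlyzko \cite{FO} then gives
\begin{equation}\label{eq:transfer}
[z^n]A(z)\sim\frac{c_A}{\Gamma(-\lambda_A)}\,\rho_A^{-n}\,n^{-\lambda_A-1}.
\end{equation}
If the coefficients of $A$ are nonnegative, it follows that
$c_A/\Gamma(-\lambda_A)>0$ and that all but finitely many of them are positive.

The following are the hypotheses of \cite{BKW}.

\begin{definition}[Pure critical scheme]\label{def:pure}
Let $G$, $H$, $M$ be nonzero power series with nonnegative coefficients and
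$H(0)=0$. Assume that $G$ and $H$ have singular exponents $\lambda_G$ and
$\lambda_H\in(0,1)$. Assume also that either $\rho_M=\rho_H$ and $M$ has a
singular exponent $\lambda_M$, or $\rho_M>\rho_H$, in which case we put
$\lambda_M=+\infty$. The scheme \eqref{eq:scheme} is \emph{critical} if
$\tau_H:=H(\rho_H)$ equals $\rho_G$. It is \emph{pure} if
\[
\lambda_G<0,\qquad\text{or}\qquad 0<\lambda_G<1\ \text{ and }\ \lambda_M>\lambda_G\lambda_H .
\]
\end{definition}

\subsection{Hankel integrals on a wedge}

Fix $0<\alpha<1$, and let $\eta>0$ be so small that the angle
$\sigma=\pi/2+\arctan\eta$ satisfies $\alpha\sigma<\pi/2$. Our only contour is
the wedge
\[
W=\{t\in\mathbb{C}:\ \Re t=1-\eta|\Im t|\},
\]
oriented upwards. On $W$, the modulus $|t|$ is bounded away from $0$, and $|e^t|$
decays exponentially in $|t|$. Since $|\arg t|\le\sigma$ there, we also have
$\Re t^\alpha\ge|t|^\alpha\cos(\alpha\sigma)\ge c$ for some $c>0$. Hankel's
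formula \cite[Appendix~B.3]{FS}, with its loop opened out to $W$, reads
\begin{equation}\label{eq:hankel}
\frac1{2\pi i}\int_W t^{-s}e^t\,dt=\frac1{\Gamma(s)},\qquad s\in\mathbb{C},
\end{equation}
where the right side is zero for $s=0,-1,-2,\dots$. For $\gamma\ge0$, define
\begin{equation}\label{eq:phi}
\varphi_\gamma(x)=\frac1{2\pi i}\int_W t^{-\gamma}e^{t-xt^\alpha}\,dt,
\qquad
I_\gamma(s)=\frac{\Gamma(s)}{\Gamma(\alpha s+\gamma)} .
\end{equation}
Note that $I_0(s)=\alpha\Gamma(s+1)/\Gamma(\alpha s+1)$ is finite and positive
for all $s>-1$. The function $\varphi_\gamma$ is a Wright function \cite{GLM}. We
need two of its classical properties.

\begin{lemma}[Series and moments]\label{lem:wright}
The function $\varphi_\gamma$ is entire, and
\[
\varphi_\gamma(x)=\sum_{j\ge0}\frac{(-x)^j}{j!\,\Gamma(\gamma-j\alpha)},
\qquad\qquad
\int_0^\infty x^{s-1}\varphi_\gamma(x)\,dx=I_\gamma(s).
\]
The second identity holds for $s>0$, and for $s>-1$ if $\gamma=0$.
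\end{lemma}

\begin{proof}
For the series, expand $e^{-xt^\alpha}$ and apply \eqref{eq:hankel} termwise. This
is allowed because $e^{|x||t|^\alpha}|e^t|$ is integrable on $W$. For the integral
with $s>0$, use $\int_0^\infty x^{s-1}e^{-xt^\alpha}dx=\Gamma(s)t^{-\alpha s}$ and
then \eqref{eq:hankel}. Fubini's theorem applies because $\Re t^\alpha\ge c$.
Finally, $\varphi_0(x)$ is $O(x)$ at $0$ and $O(e^{-cx})$ at $+\infty$. So for
$\gamma=0$ both sides are holomorphic in $\Re s>-1$, and the identity extends.
\end{proof}

\subsection{Mittag-Leffler distributions}

Let $S>0$ be the stable random variable with $\E(e^{-tS})=e^{-t^\alpha}$. Its
moments are $\E(S^{-\alpha s})=\Gamma(s+1)/\Gamma(\alpha s+1)=I_0(s)/\alpha$ for
$s>-1$; see, e.g., \cite{Janson}.

\begin{definition}[Three-parameter Mittag-Leffler distribution \cite{BKW}]
Let $\beta>0$ and $\gamma>0$, or $\beta>-\alpha$ and $\gamma=0$. Let $Y$ have the
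law of $S^{-\alpha}$ biased by the weight $S^{-\beta}/\E(S^{-\beta})$. Let $B$ be
an independent $\operatorname{Beta}(\beta,\gamma)$ variable, with $B=1$ if
$\gamma=0$. Then $\ML(\alpha,\beta,\gamma)$ is the law of $X=YB^\alpha$.
\end{definition}

Put $\theta=\beta/\alpha$. Then $\E(Y^s)=I_0(\theta+s)/I_0(\theta)$ and, for
$\gamma>0$, Euler's beta integral gives
$\E(B^{\alpha s})=\frac{\Gamma(\beta+\alpha s)\Gamma(\beta+\gamma)}
{\Gamma(\beta)\Gamma(\beta+\gamma+\alpha s)}$. In all cases, therefore,
\begin{equation}\label{eq:moments}
\E(X^s)=\frac{I_\gamma(\theta+s)}{I_\gamma(\theta)},\qquad s\ge0 .
\end{equation}

\section{Extended composition scheme}\label{sec:main}

\begin{theorem}[Banderier, Kuba, and Wallner]\label{thm:main}
For a pure critical scheme \eqref{eq:scheme}, put
\[
\alpha=\lambda_H,\qquad \beta=-\lambda_G\lambda_H,\qquad
\gamma=\max(0,-\lambda_M),\qquad \kappa=\frac{\tau_H}{-c_H},\qquad b_n=\kappa n^\alpha .
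\]
Then $X_n/b_n$ converges, in distribution and with all moments, to a random
variable $X$ with law $\ML(\alpha,\beta,\gamma)$. This law has the positive density
\begin{equation}\label{eq:density}
f_X(x)=\frac{\Gamma(\beta+\gamma)}{\Gamma(\beta/\alpha)}
\sum_{j\ge0}\frac{(-1)^j}{j!\,\Gamma(\gamma-j\alpha)}\,x^{\beta/\alpha+j-1},\qquad x>0,
\end{equation}
and, uniformly for $x$ in any compact subinterval of $(0,\infty)$,
\begin{equation}\label{eq:llt}
b_n\,\P\{X_n=\lfloor xb_n\rfloor\}\sim f_X(x).
\end{equation}
\end{theorem}

\begin{remark}[Range of uniformity]\label{rem:range}
Compact intervals are the range treated in the proof in \cite{BKW}. The ratio of
the two sides of \eqref{eq:llt} cannot in general tend to $1$ uniformly near $0$
or $\infty$, since $g_1$ may vanish and $X_n\le n$. We shall see that their
\emph{difference} tends to $0$ uniformly on every half-line $[x_0,\infty)$ with
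$x_0>0$.
\end{remark}

We first normalize the scheme. By criticality, the law \eqref{eq:law} does not
change if we replace $G(z)$, $H(z)$, $M(z)$ by $G(\rho_Gz)$, $H(\rho_Hz)/\tau_H$,
$M(\rho_Hz)$. Nor does it change if we multiply $G$ and $M$ by positive constants.
Let $\theta=\beta/\alpha=-\lambda_G$. In view of \eqref{eq:transfer}, we have
$\kappa>0$ and may assume that
\begin{equation}\label{eq:normal}
g_k\sim k^{\theta-1},\qquad 1-H(z)\sim\kappa^{-1}(1-z)^\alpha,\qquad M(z)\sim(1-z)^{-\gamma},
\end{equation}
as $k\to\infty$ and as $z\to1$ in a common domain $\Delta$ at $1$. Set $p=0$ if
$\theta>0$, and $p=\min(1,\lambda_M/\alpha)$ otherwise. Purity says that
\begin{equation}\label{eq:pure}
\theta+p>0 .
\end{equation}
If $p>0$, then $\lambda_M>0$, so $\gamma=0$ and $M(z)=1+O(|1-z|^{\alpha p})$.

From now on, $C$ and $\delta$ are positive constants that depend only on the
scheme and may change from line to line. The proof of the theorem rests on two
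lemmas. The first says that $|H|$ stays below $1$ slightly outside the unit disc.
It concerns the region
\[
D_\eta=\{w\ne0:\ |\Im w|\le\pi,\ -\eta|\Im w|\le\Re w\le1\}.
\]

\begin{lemma}[Bounds on $H$ and $M$]\label{lem:HM}
If $\eta>0$ is small enough, then for all $w\in D_\eta$,
\begin{equation}\label{eq:HM}
e^{-w}\in\Delta,\qquad |H(e^{-w})|\le e^{-\delta|w|^\alpha},\qquad |M(e^{-w})|\le C|w|^{-\gamma}.
\end{equation}
Moreover, as $w\to0$ in $D_\eta$,
\begin{equation}\label{eq:local}
\log H(e^{-w})\sim-w^\alpha/\kappa,\qquad M(e^{-w})\sim w^{-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\eta$ so small that $\alpha\sigma<\pi/2$ and $\sigma<\pi-\omega$. On $D_\eta$
we have $|\arg w|\le\sigma$. Since $1-e^{-w}\sim w$, the point $e^{-w}$ lies in
$\Delta$ for small $w\in D_\eta$, and \eqref{eq:local} follows from
\eqref{eq:normal}. As $\Re w^\alpha\ge|w|^\alpha\cos(\alpha\sigma)$, this proves
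\eqref{eq:HM} for $|w|<r$, with some $r>0$.

Next, $H(1)=1$ and $H$ has two consecutive positive coefficients, so $|H(z)|<1$
whenever $|z|\le1$ and $z\ne1$. Hence the open set
$\{w:e^{-w}\in\Delta,\ |H(e^{-w})|<1\}$ contains $D_0\cap\{|w|\ge r\}$. The compact
sets $D_\eta\cap\{|w|\ge r\}$ decrease to the latter set as $\eta\downarrow0$, so
the open set contains one of them. On this compact set, $|H(e^{-w})|$ is at most a
constant less than $1$, while $M(e^{-w})$ and $w$ are bounded. So \eqref{eq:HM}
holds there too.
\end{proof}

We fix such an $\eta$ and use the corresponding wedge $W$.

\begin{lemma}[Coefficients of $H^kM$]\label{lem:key}
\leavevmode
\begin{enumerate}
\item[(i)] If $n\to\infty$ and $k/b_n\to x\in(0,\infty)$, then
$n^{1-\gamma}a_{n,k}\to\varphi_\gamma(x)$.
\item[(ii)] For all $n\ge1$ and $k\ge0$, with $y=(k+1)/b_n$, one has
$n^{1-\gamma}a_{n,k}\le C\min(y^p,e^{-\delta y})$.
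\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_n=W\cap\{|\Im t|\le\pi n\}$. As $t$ runs through $W_n$, the point $w=t/n$
stays in $D_\eta$, and $z=e^{-t/n}$ describes a closed curve that winds once
clockwise around $0$ in the simply connected domain $\Delta$. Cauchy's coefficient
formula thus gives the exact identity
\begin{equation}\label{eq:cauchy}
n^{1-\gamma}a_{n,k}=\frac1{2\pi i}\int_{W_n}H(e^{-t/n})^k\;n^{-\gamma}M(e^{-t/n})\;e^t\,dt .
\end{equation}
By \eqref{eq:HM}, and since $|t|$ is bounded away from $0$, the integrand has
modulus at most $Ce^{-\delta k/b_n}|e^t|$. The function $|e^t|$ is integrable on
$W$, and $y-k/b_n\le1/\kappa$. This gives the bound $Ce^{-\delta y}$, which is all
of (ii) when $p=0$. If $k/b_n\to x$, then by \eqref{eq:local} the integrand tends
to $e^{-xt^\alpha}t^{-\gamma}e^t$ for each $t\in W$. So (i) follows by dominated
convergence.

Now let $p>0$, so that $\gamma=0$. At $z=e^{-w}$ with $w\in D_\eta$, we have
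$|H|\le1$, $|H-1|\le C|w|^\alpha$, and $|M-1|\le C|w|^{\alpha p}$. As $p\le1$,
\[
|H^kM-1|\le|M-1|+\min\big(2,\,k|H-1|\big)\le C\big((k+1)|w|^\alpha\big)^p .
\]
Subtracting $1$ from $H^kM$ does not change its coefficient of $z^n$, so
\eqref{eq:cauchy} also holds with $H^kM-1$ in place of $H^kM$. Hence
$na_{n,k}\le Cy^p\int_W|t|^{\alpha p}|e^t|\,|dt|\le Cy^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $x>0$, let $k=\lfloor xb_n\rfloor$ and define the step function
\[
q_n(x)=b_n^{1-\theta}g_k\cdot n^{1-\gamma}a_{n,k}.
\]
By \eqref{eq:normal} and Lemma~\ref{lem:key}(i), we have
$q_n(x_n)\to q(x):=x^{\theta-1}\varphi_\gamma(x)$ whenever $x_n\to x>0$. Thus
$q_n\to q$ uniformly on compact subsets of $(0,\infty)$, and $q\ge0$. Put
$\varepsilon=\min(1,\theta+p)$, which is positive by \eqref{eq:pure}. From
$g_k\le C(k+1)^{\theta-1}$ and Lemma~\ref{lem:key}(ii) we get
\begin{equation}\label{eq:dom}
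q_n(x)\le Cy^{\theta-1}\min(y^p,e^{-\delta y})
\le Cy^{\varepsilon-1}e^{-\delta y/2}\le Cx^{\varepsilon-1}e^{-\delta x/2},
\end{equation}
where the last step uses $y\ge x$ and $\varepsilon\le1$.

\smallskip\noindent\emph{Convergence.}
Let $\psi$ be continuous on $[0,\infty)$ and of at most polynomial growth. By
\eqref{eq:dom} and dominated convergence,
\begin{equation}\label{eq:sum}
b_n^{-\theta}n^{1-\gamma}\sum_{k\ge0}\psi\Big(\frac{k}{b_n}\Big)g_k\,a_{n,k}
=\int_0^\infty\psi\Big(\frac{\lfloor xb_n\rfloor}{b_n}\Big)q_n(x)\,dx
\longrightarrow\int_0^\infty\psi(x)q(x)\,dx .
\end{equation}
For $\psi=1$, Lemma~\ref{lem:wright} evaluates the limit as $I_\gamma(\theta)>0$.
(If $\theta\le0$, then $\theta>-1$ and $\gamma=0$, so the lemma applies.) Hence
\begin{equation}\label{eq:fn}
f_n\sim I_\gamma(\theta)\,b_n^{\theta}\,n^{\gamma-1},
\end{equation}
and $q/I_\gamma(\theta)$ is a probability density. By the series in
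Lemma~\ref{lem:wright}, it is the function $f_X$ of \eqref{eq:density}. Dividing by
\eqref{eq:fn}, we obtain
\[
\E\big(\psi(X_n/b_n)\big)\to\int_0^\infty\psi(x)f_X(x)\,dx,
\qquad
b_n\P\{X_n=\lfloor xb_n\rfloor\}=\frac{q_n(x)}{\int_0^\infty q_n}\to f_X(x).
\]
The first relation gives convergence in distribution and of all moments. The
second holds uniformly on compact subsets of $(0,\infty)$, and then by
\eqref{eq:dom} on every half-line $[x_0,\infty)$ with $x_0>0$.

\smallskip\noindent\emph{Identification.}
By Lemma~\ref{lem:wright}, the moments of $f_X$ are
$I_\gamma(\theta+s)/I_\gamma(\theta)$, as in \eqref{eq:moments}. By \eqref{eq:dom},
its moment generating function is finite near $0$, and such a law is determined by
its moments \cite[Theorem~30.1]{Billingsley}. So $f_X$ is the density of
$\ML(\alpha,\beta,\gamma)$.

\smallskip\noindent\emph{Positivity.}
To write the local limit as the equivalence \eqref{eq:llt}, it remains to check
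that $\varphi_\gamma>0$ on $(0,\infty)$. The factorization $H^{2k}M=H^k\cdot H^kM$
gives, with $m=\lfloor vn\rfloor$,
\[
n^{1-\gamma}a_{n,2k}\ge\int_0^1\big(n\,[z^m]H(z)^k\big)\big(n^{1-\gamma}a_{n-m,k}\big)\,dv .
\]
Take $k=\lfloor xb_n\rfloor$ and apply Lemma~\ref{lem:key}(i), both as stated and
with $M$ replaced by $1$. Fatou's lemma yields
\[
\varphi_\gamma(2x)\ge\int_0^1 v^{-1}\varphi_0(xv^{-\alpha})\,
(1-v)^{\gamma-1}\varphi_\gamma\big(x(1-v)^{-\alpha}\big)\,dv .
\]
The integrand is nonnegative. Its zeros are isolated, because $\varphi_0$ and
$\varphi_\gamma$ are nonzero entire functions. So the integral is positive.
\end{proof}

\section{Applications and examples}\label{sec:examples}

For $\alpha=\frac12$, the series in Lemma~\ref{lem:wright} sums to
\[
\varphi_0(x)=\frac{x}{2\sqrt\pi}\,e^{-x^2/4},\qquad
\varphi_{1/2}(x)=\frac1{\sqrt\pi}\,e^{-x^2/4}.
\]
We use these to recover two known results, one for each sign of $\theta$.

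\subsection{Core size of supertrees}

Let $G(z)=(1-\sqrt{1-4z})/2$, $H(z)=2zG(z)$, and $M=1$, as in
\cite[Section~6.1]{BKW}. Here $\theta=-\frac12$, $\gamma=0$, and $\kappa=1$, so the
limit density of $X_n/\sqrt n$ is proportional to $x^{-1/2}e^{-x^2/4}$. The weight
$x^{\theta-1}$ alone is not integrable at $0$, which is why
Lemma~\ref{lem:key}(ii) includes the factor $y^p$. Since
$g_k\sim4^kk^{-3/2}/(4\sqrt\pi)$, formula \eqref{eq:fn} also gives the asymptotic
number of supertrees of size $n$:
\[
\frac{4^n}{4\sqrt\pi}\,\frac{\Gamma(-1/2)}{\Gamma(-1/4)}\,n^{-5/4}
=\frac{4^n}{8\,\Gamma(3/4)\,n^{5/4}} .
\]

\subsection{Returns to zero}

The returns to zero of a simple random walk with $2n$ steps correspond to
$G(z)=1/(1-z)$, $H(z)=1-\sqrt{1-z}$, and $M(z)=(1-z)^{-1/2}$. Here $\theta=1$,
$\gamma=\frac12$, and $\kappa=1$. We find the classical half-normal estimate
$\P\{X_n=\lfloor x\sqrt n\rfloor\}\sim e^{-x^2/4}/\sqrt{\pi n}$.

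\section{Further extensions}\label{sec:ext}

The proof used no information on $G$ other than $g_k\ge0$ and
$g_k\sim k^{\theta-1}$ with $\theta+p>0$. It therefore also reaches several schemes
that are treated separately in \cite{BKW}. We keep the normalization
\eqref{eq:normal}.

\subsection{Cycle scheme}

Let $G(z)=-\log(1-z)$ and $M=1$. Then $\theta=0$ and $p=1$, so the proof applies
unchanged. The limit has density $\varphi_0(x)/(\alpha x)$ and moments
$\Gamma(s+1)/\Gamma(\alpha s+1)$. This is the limit law of
\cite[Theorem~7.1]{BKW}, now with a local limit theorem.

\subsection{Size-refined scheme}

Let $X_{n,j}$ count the components of size $j$. For $s\ge1$, its factorial moment
of order $s$ is $h_j^s\,[z^{n-sj}]G^{(s)}(H(z))M(z)/f_n$. The coefficients of
$G^{(s)}$ are asymptotic to $k^{\theta+s-1}$, so \eqref{eq:fn} applies to the
numerator with $\theta+s$ in place of $\theta$. For $j=o(n)$, the factorial moment
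is therefore $(h_jb_n)^s\,\E(X^s)(1+o(1))$. This is the estimate from which the
mixed Poisson transition of \cite[Theorem~5.1]{BKW} is derived.

\subsection{Multivariate scheme}

Consider $M(z)\prod_{\ell=1}^dG_\ell(u_\ell H_\ell(z))$, where each triple
$(G_\ell,H_\ell,M)$ is a normalized pure critical scheme with parameters
$\alpha_\ell$, $\kappa_\ell$, and $\theta_\ell>0$. Let $X_{n,\ell}$ be the count
marked by $u_\ell$, and let $b_{n,\ell}=\kappa_\ell n^{\alpha_\ell}$. Choose one
$\eta$ for all $\ell$, and replace $H^k$ by $\prod_\ell H_\ell^{k_\ell}$ in
\eqref{eq:cauchy}. The bound becomes $C\prod_\ell e^{-\delta k_\ell/b_{n,\ell}}$,
and the limit becomes
\[
\Phi(x_1,\dots,x_d)=\frac1{2\pi i}\int_Wt^{-\gamma}\exp\Big(t-\sum_\ell x_\ell t^{\alpha_\ell}\Big)dt .
\]
As in Lemma~\ref{lem:wright}, the integral of $\Phi\prod_\ell x_\ell^{s_\ell-1}$
over $(0,\infty)^d$ is
$\prod_\ell\Gamma(s_\ell)/\Gamma(\gamma+\sum_\ell\alpha_\ell s_\ell)$ when all
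$s_\ell>0$. A product of $d$ majorants \eqref{eq:dom} justifies the analogue of
\eqref{eq:sum}. We obtain convergence in distribution and of all joint moments, as
in \cite[Theorem~7.4]{BKW}. We also obtain the local limit
\[
\Big(\prod_\ell b_{n,\ell}\Big)\,
\P\{X_{n,\ell}=\lfloor x_\ell b_{n,\ell}\rfloor\text{ for all }\ell\}
\longrightarrow
\Gamma\Big(\gamma+\sum_\ell\alpha_\ell\theta_\ell\Big)\,\Phi(x_1,\dots,x_d)
\prod_\ell\frac{x_\ell^{\theta_\ell-1}}{\Gamma(\theta_\ell)},
\]
uniformly on compact subsets of $(0,\infty)^d$.

\section{Conclusion}

In the proof given here, each part of the scheme contributes one factor to the
limit. The coefficients of $G$ give $x^{\theta-1}$, the power $H^k$ gives
$e^{-xt^\alpha}$, and $M$ gives $t^{-\gamma}$. Integrating their product against
$e^t\,dt$ produces the Mittag-Leffler density, and integrating first in $x$
produces its moments. Purity is the condition $\theta+p>0$ that makes the majorant
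integrable at the origin, so that no mass remains on cores of size $o(n^\alpha)$.

\end{document}
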